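\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Qb{\overline{\mathbb Q}}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}

\begin{document}
\title[The $\ell$-adic completion of mock theta functions]
{Moments of ranks, and the $\ell$-adic completion of mock theta functions}
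\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mock theta function becomes modular when a non-holomorphic integral is added to it. We find the $\ell$-adic counterpart of this correction, for all mock theta functions of weights $1/2$ and $3/2$. It is built from series whose $N$-th coefficient is a class number times an $\ell$-adic regulator of $\Q(\sqrt{-N})$. The regulator is a Pfaffian of $\ell$-adic dilogarithms, and it is normalized by a period, the same Pfaffian formed over $\Q$. Whenever the periods are nonzero, subtracting the correction leaves an $\ell$-adic modular form. The result applies to Dyson's rank generating function and to all moments of ranks. For $\ell\in\{5,7,13\}$ we deduce a class number formula for the $\ell$-adic limit in Garvan's congruences for the smallest parts function. It also gives the leading terms in congruences of Wang and Yang for rank moments modulo powers of $5$.
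\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p(n)$ count the partitions of $n$. The rank of a partition, introduced by Dyson to explain Ramanujan's congruences modulo $5$ and $7$, is the difference between the largest part and the number of parts. Following Atkin and Garvan \cite{AG}, we write $N_{2k}(n)$ for the sum of the $2k$-th powers of the ranks of all partitions of $n$. Andrews \cite{Andrews} showed that the number of smallest parts in these partitions is
\begin{align}\label{spt-N2}
\spt(n)=np(n)-\tfrac12N_2(n),
\end{align}
and that $\ell\mid\spt(n)$ if $\ell\in\{5,7,13\}$ and $\ell\mid 24n-1$.

Garvan \cite{Garvan} extended these congruences to all powers of the three primes. Let $\chi=\left(\frac{12}{\cdot}\right)$ and let $N\equiv23\pmod{24}$ be positive. His results imply that for $m\ge1$,
\begin{align}\label{Garvan-intro}
\spt\left(\frac{\ell^{2m+2}N+1}{24}\right)\equiv\chi(\ell)\,\ell\,\spt\left(\frac{\ell^{2m}N+1}{24}\right)\pmod{\ell^{2m+1}}.
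\end{align}
Congruences for all primes $\ell\geq5$ were found by Ono \cite{Ono} and by Ahlgren, Bringmann and Lovejoy \cite{ABL}. Wang and Yang \cite{WY} then treated higher moments. They proved, for instance, that
\begin{align}\label{WY-intro}
N_4\left(\frac{5^{2m}N+1}{24}\right)\equiv N_6\left(\frac{5^{2m}N+1}{24}\right)\equiv0\pmod{5^m}.
\end{align}

The generating functions in these works are not modular forms. By the work of Zwegers \cite{Zwegers}, Bringmann and Ono \cite{BO-rank}, and Bringmann \cite{Bringmann}, they are built from mock theta functions, which need a non-holomorphic correction. The proofs above remove the correction by a Hecke operator or a $U$-operator. They therefore do not say what the non-modular part is $\ell$-adically. Yet it is this part that produces the limit implicit in \eqref{Garvan-intro} and the exponent in \eqref{WY-intro}.

In integral weight the corresponding question was answered by Guerzhoy, Kent and Ono \cite{GKO} and Bringmann, Guerzhoy and Kane \cite{BGK}; see also \cite{CC}. There one obtains an $\ell$-adic modular form by subtracting formal Eichler integrals of the shadow. This recipe does not carry over to mock theta functions. For $\spt(n)$, the Eichler integral has exponents $\equiv1\pmod{24}$, while the series to be corrected has exponents $\equiv23\pmod{24}$. In half-integral weight, Griffin \cite{Griffin} has interpolated coefficients by CM traces of $\ell$-adic harmonic Maass functions attached to cusp forms of weight $2$. Our aim is to find the $\ell$-adic correction for an arbitrary mock theta function.

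We describe the answer first for $\spt(n)$. Let $H(N)$ be the Hurwitz class number, and put
\begin{align}\label{Hl-defn}
H_\ell(N):=\frac{H(\ell^2N)-H(N)}{\ell-1}.
\end{align}
For $N=24n-1$, the primes $2$ and $3$ split in $K=\Q(\sqrt{-N})$, and they give rise to elements $\kappa_2,\kappa_3$ of norm one in $K^\times\otimes\Q$. Coleman's dilogarithm attaches $\ell$-adic numbers $\langle\kappa_2\wedge\kappa_3\rangle$ and $\langle2\wedge3\rangle$ to this pair and to the pair $2,3$. We prove that for every prime $\ell\ge5$ (see Theorem \ref{thm-moments}),
\begin{align}\label{spt-completion-intro}
\sum_{n=1}^\infty\Big(\langle2\wedge3\rangle\spt(n)-H_\ell(N)\,\langle\kappa_2\wedge\kappa_3\rangle\Big)q^{N}
\end{align}
is an $\ell$-adic modular form of weight $3/2$. A similar statement holds for every $N_{2k}(n)$.

In general, a unary theta series splits into pieces according to the set of primes $p_1,\dots,p_r$ at which its defining function is odd. Up to substitutions $\tau\mapsto a\tau+b$, each piece is a combination of shadows of certain basic mock theta functions $h$. We show that for each of them (see Theorem \ref{thm-main}),
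\begin{align}\label{main-intro}
\Reg(p_1,\dots,p_r)\,h-\sum_N H_\ell(N)\,\frac{\Reg(\kappa_{p_1},\dots,\kappa_{p_r})}{(\sqrt{-N})^{\nu}}\,q^N
\end{align}
is an $\ell$-adic modular form for every prime $\ell\nmid6p_1\cdots p_r$. Here $\nu\in\{0,1\}$ is the parity of $r$, and $\Reg$ is a Pfaffian of dilogarithms, bordered by logarithms if $r$ is odd. Dyson's rank generating function at a root of unity of prime order $p\ge5$ belongs to the set $\{2,3,p\}$. To solve \eqref{main-intro} for $h$ one needs the period $\Reg(p_1,\dots,p_r)$ to be nonzero. This is clear for $r\leq1$, and a finite computation certifies it in any given case where it holds. We expect that it always holds, but we do not prove this.

For $\ell\in\{5,7,13\}$ the period $\langle2\wedge3\rangle$ is nonzero, and we obtain a closed formula for the limit in \eqref{Garvan-intro}. For every $N=24n-1>0$ we have (see Theorem \ref{thm-spt})
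\begin{align}\label{limit-intro}
\lim_{m\to\infty}\frac{1}{(\chi(\ell)\ell)^{m}}\spt\left(\frac{\ell^{2m}N+1}{24}\right)=H_\ell(N)\,\frac{\langle\kappa_2\wedge\kappa_3\rangle}{\langle2\wedge3\rangle}.
\end{align}
The same number gives the leading terms in \eqref{WY-intro}, and shows that the modulus there is optimal for large $m$ (see Corollary \ref{cor-5}).

The paper is organized as follows. In Section \ref{sec-main} we define the regulators, state the main theorem, and use known theta lifts to pass to traces of singular moduli. In Section \ref{sec-traces} we relate these traces to the $U$-operator, in the spirit of Edixhoven \cite{Edixhoven}. This reduces the theorem to finding one overconvergent function whose means over Heegner points are the regulators. In Section \ref{sec-units} we construct this function from cup products of modular units, using the regulator integrals of Coleman and de Shalit \cite{CdS}. Section \ref{sec-moments} contains the applications to rank moments.

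\section{Regulators and mock theta functions}\label{sec-main}
We fix a prime $\ell\ge5$ and embeddings of $\Qb$ into $\C$ and $\C_\ell$. We write $q=e^{2\pi i\tau}$, and $\log$ is the $\ell$-adic logarithm with $\log\ell=0$.

\subsection{The regulators}
Let $\Li_2$ be Coleman's dilogarithm \cite{Coleman-dilog}, and let
\[
D(x):=\Li_2(x)+\tfrac12\log x\log(1-x).
\]
Then $D$ satisfies the five-term relation, $D(1-x)=D(1/x)=-D(x)$, and
\begin{align}\label{dD}
dD(x)=\tfrac12\big(\log x\;d\log(1-x)-\log(1-x)\;d\log x\big).
\end{align}
Let $\mathbb V=\Qb^\times\otimes\Q$, written additively. For a formal sum $\xi=\sum n_i[x_i]$ with $n_i\in\Q$ and $x_i\in\Qb\setminus\{0,1\}$, put $D(\xi)=\sum n_iD(x_i)$ and $\partial\xi=\sum n_i\,x_i\wedge(1-x_i)\in\bigwedge^2\mathbb V$.

\begin{lemma}\label{lem-pairing}
If $\beta\in\bigwedge^2\mathbb V$ is invariant under $\Gal(\Qb/\Q)$, then $\beta=\partial\xi$ for an invariant $\xi$. The number $\langle\beta\rangle:=D(\xi)$ does not depend on the choice of such a $\xi$.
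\end{lemma}
\begin{proof}
The group $K_2$ of a number field is torsion, so $\partial$ is surjective by Matsumoto's theorem. Averaging gives an invariant $\xi$. The difference of two choices defines an invariant element of the rational Bloch group of $\Qb$, which is $K_3(\Qb)\otimes\Q$ by \cite{Suslin}. The invariants are $K_3(\Q)\otimes\Q=0$ by \cite{Borel}. Hence the difference is a combination of five-term relations, and $D$ kills it.
\end{proof}

For example, $\langle2\wedge3\rangle=D(-2)$.

\begin{defn}\label{defn-reg}
Let $x_1,\dots,x_r\in\mathbb V$ be such that all $x_i\wedge x_k$ are Galois invariant. Write $r=2j+\nu$ with $\nu\in\{0,1\}$. In the exterior algebra on symbols $\epsilon_1,\dots,\epsilon_r$ we define $\Reg(x_1,\dots,x_r)$ by
\[
\Big(\sum_i\log x_i\;\epsilon_i\Big)^{\nu}\cdot\frac1{j!}\Big(\sum_{i<k}\langle x_i\wedge x_k\rangle\,\epsilon_i\epsilon_k\Big)^{j}=\Reg(x_1,\dots,x_r)\,\epsilon_1\cdots\epsilon_r.
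\]
\end{defn}
For $r=0,1,2$ the regulator is $1$, $\log x_1$ and $\langle x_1\wedge x_2\rangle$. For $r=3$ it is
\[
\log x_1\,\langle x_2\wedge x_3\rangle-\log x_2\,\langle x_1\wedge x_3\rangle+\log x_3\,\langle x_1\wedge x_2\rangle.
\]

\subsection{The main theorem}
A \emph{mock theta function} is the holomorphic part of a harmonic Maass form of weight $1/2$ or $3/2$ on a congruence subgroup, whose shadow is a linear combination of unary theta series. We require the coefficients of the holomorphic part to be algebraic.

\begin{defn}
A $q$-series over $\C_\ell$ is an \emph{$\ell$-adic modular form} of weight $k$ if, for some fixed $L$, it is a uniform limit of $\C_\ell$-linear combinations of weakly holomorphic forms of weight $k$ with algebraic coefficients on the groups $\Gamma(L\ell^i)$, $i\geq0$.
\end{defn}

From now on $M=p_1\cdots p_r$ is squarefree, $r=2j+\nu$ as above, and $\rho$ is a residue class modulo $2M$ prime to $M$. For $d\mid M$ let $\rho_d$ be the class with $\rho_d\equiv-\rho\pmod{2d}$ and $\rho_d\equiv\rho\pmod{2M/d}$. Let $\phi_{M,\rho}(n)$ be $\mu(d)$ if $n\equiv\rho_d\pmod{2M}$, and $0$ if there is no such $d$. We put
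\[
\theta_{M,\rho}(\tau):=\sum_{n\in\Z}n^\nu\phi_{M,\rho}(n)q^{n^2}.
\]

Let $N>0$ and $N\equiv-\rho^2\pmod{4M}$. Then every $p\mid M$ splits in $\Q(\sqrt{-N})$. Let $\fp$ be the prime above $p$ that contains $(-\rho+\sqrt{-N})/2$. If $\fp^n=(\pi)$, we set
\begin{align}\label{kappa-defn}
\kappa_p:=(\pi/\bar\pi)\otimes\tfrac1n\in\mathbb V.
\end{align}
We define the period $\Omega_M:=\Reg(p_1,\dots,p_r)$ and the series
\[
\mathcal R_{M,\rho}(\tau):=\sum_{\substack{N>0\\N\equiv-\rho^2\ (4M)}}H_\ell(N)\,\frac{\Reg(\kappa_{p_1},\dots,\kappa_{p_r})}{(\sqrt{-N})^\nu}\,q^N .
\]

\begin{theorem}\label{thm-main}
For each $M$ and $\rho$ there is a mock theta function $h_{M,\rho}$ of weight $3/2-\nu$, independent of $\ell$, whose shadow is a nonzero multiple of $\theta_{M,\rho}$. These functions have the following properties.

$\mathrm{(1)}$ For every prime $\ell\nmid6M$, the series $\Omega_Mh_{M,\rho}-\mathcal R_{M,\rho}$ is an $\ell$-adic modular form of weight $3/2-\nu$.

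$\mathrm{(2)}$ Every mock theta function $h$ differs by a weakly holomorphic modular form from a finite sum $\sum_ic_ih_{M_i,\rho_i}(a_i\tau+b_i)$ with $c_i\in\Qb$, $a_i\in\Q_{>0}$ and $b_i\in\Q$. Consequently
\[
h(\tau)-\sum_i\frac{c_i}{\Omega_{M_i}}\,\mathcal R_{M_i,\rho_i}(a_i\tau+b_i)
\]
is an $\ell$-adic modular form for every $\ell\nmid6\prod M_i$ at which the $\Omega_{M_i}$ are nonzero.
\end{theorem}

The case $M=1$ is classical. It says that Zagier's class number series becomes an Eisenstein series of level $4\ell$ when $H(N)$ is replaced by $H(N)-H_\ell(N)$; see \cite{Gross}.

\subsection{Representations by traces of singular moduli}
Let $w_d$ ($d\mid M$) be the Atkin--Lehner involutions of $X_0(M)$. We call a function \emph{odd} if every $w_p$ with $p\mid M$ changes its sign. Let $\mathcal M^!$ be the space of odd weakly holomorphic modular functions on $X_0(M)$ with rational coefficients. The constant term at $\infty$ is denoted by $\CT$.

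Let $Z(N,\rho)\subset X_0(M)$ be the set of roots of the positive definite forms $[a,b,c]$ of discriminant $-N$ with $M\mid a$ and $b\equiv\rho\pmod{2M}$. Imprimitive forms are allowed. Let $t_f(N,\rho)$ be the sum of $f$ over $Z(N,\rho)$, elliptic points being counted with weight $1/2$ or $1/3$.

\begin{lemma}\label{lem-lift}
(Cf.\ \cite{BF}, \cite{AS}, \cite{BS}.) There is a linear map $f\mapsto h_{f,\rho}$ from $\mathcal M^!$ to mock theta functions of weight $3/2-\nu$ and of a level depending only on $M$, with the following properties. The exponents of $h_{f,\rho}$ are congruent to $-\rho^2$ modulo $4M$. For $N>0$ the coefficient of $q^N$ is $t_f(N,\rho)/(\sqrt{-N})^\nu$. The shadow is $C_M\CT(f)\,\theta_{M,\rho}$, where $C_M\ne0$ depends only on $M$.
\end{lemma}
Up to a scalar, $h_{f,\rho}$ is the holomorphic part of the $\rho$-th component, evaluated at $4M\tau$, of the Kudla--Millson lift of $f$ if $r$ is even, and of the Millson lift if $r$ is odd. The shadow of either lift is a sum over the cusps of the constant term of $f$ times a unary theta series. For odd $f$ this sum is the one stated.

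\begin{lemma}\label{lem-f1}
There is $f_1\in\mathcal M^!$ with $\CT(f_1)=1$.
\end{lemma}
\begin{proof}
By Serre duality, a polynomial $A$ in $q^{-1}$ is the non-positive part of some $f\in\mathcal M^!$ if and only if $\CT(AG)=0$ for all odd holomorphic forms $G$ of weight $2$. If $\CT$ vanished on all these $A$, there would be a $G$ with $\CT(AG)=\CT(A)$ for every polynomial $A$. Then $G=1$, which is impossible.
\end{proof}

We choose any such $f_1$ and put $h_{M,\rho}:=h_{f_1,\rho}$.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm-main}(2)]
A unary theta series has the form $\sum_{n\in\Q}n^\nu\phi(n)q^{an^2}$, where $\phi$ is locally constant with compact support on the finite adeles and has parity $\nu$. Decomposing $\phi$ under $\prod_p\{\pm1\}$, we may assume that it is odd exactly at the primes dividing some $M$. Then $r\equiv\nu\pmod2$, and for $p\mid M$ the function $\phi$ vanishes where the $p$-component is small. After splitting $\phi$ according to the valuations at these primes and rescaling, we may assume that it is supported on the elements of $\widehat\Z$ prime to $M$. Now
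\[
\phi=\sum_\rho\phi_{M,\rho}\,\psi_\rho,\qquad\psi_\rho:=2^{-r}\phi\,\phi_{M,\rho}.
\]
Each $\psi_\rho$ is invariant under $\prod_p\{\pm1\}$. It is therefore a locally constant function of $n^2$, and so a combination of functions $e^{2\pi ibn^2}$ with $b\in\Q$. Thus the series $\theta_{M,\rho}(a\tau+b)$ span all unary theta series.

This gives the decomposition of $h$ with $c_i\in\C$. The weakly holomorphic forms are spanned by those with algebraic coefficients. Hence we may apply a $\Qb$-linear projection $\C\to\Qb$ to all coefficients, and obtain $c_i\in\Qb$.
\end{proof}
The second assertion of part (2) follows from part (1), since $\tau\mapsto a\tau+b$ preserves $\ell$-adic modular forms.

\section{$\ell$-adic properties of the traces}\label{sec-traces}
In this section and the next we assume that $\ell\nmid M$.

\subsection{Heegner points and the $U$-operator}
Let $\Sigma$ be a finite set of primes different from $\ell$. A \emph{Heegner datum} for $\Sigma$ is an imaginary quadratic order $\cO$ in which every $p\in\Sigma$ splits as $p\cO=\fp\bar\fp$ with $\fp\neq\bar\fp$, together with a choice of $\fp$ for each $p$. It determines elements $\kappa_p$ by \eqref{kappa-defn}.

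For $I\subset\Sigma$ let $M_I=\prod_{p\in I}p$ and $\fp_I=\prod_{p\in I}\fp$. For $\fa\in\Pic(\cO)$ let $z_I(\fa)\in X_0(M_I)$ be the point $\tau$ for which the pair of lattices $(\Z+\Z\tau,\Z+\Z M_I\tau)$ is homothetic to $(\fa,\bar\fp_I\fa)$. We omit $I$ when $M_I=M$. The following facts are standard.
\begin{itemize}
\item $Z(N,\rho)$ is the disjoint union of the sets $\{z(\fa):\fa\in\Pic(\cO)\}$, over the orders $\cO$ containing $(-\rho+\sqrt{-N})/2$, with $\fp$ as in Section \ref{sec-main}.
\item For $p\notin I$, the map $\tau\mapsto p\tau$ sends $z_{I\cup\{p\}}(\fa)$ to $z_I(\bar\fp\fa)$.
\item The involution $w_p$ maps the points of a datum onto those of the datum in which $\fp$ is replaced by $\bar\fp$. This replaces $\kappa_p$ by $-\kappa_p$.
\item The points of a datum and of its complex conjugate together form a Galois stable set.
\end{itemize}

For $m\ge1$ we put
\[
Z_m=Z_m(N,\rho):=Z(\ell^{2m}N,\ell^m\rho)\setminus Z(\ell^{2m-2}N,\ell^{m-1}\rho),\qquad\Tr_m(g):=\sum_{z\in Z_m}g(z).
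\]
The orders occurring in $Z_m$ have conductor divisible by $\ell^m$, the $\kappa_p$ do not depend on $m$, and
\begin{align}\label{Zm-size}
\#Z_m=\ell^{m-1}(\ell-1)H_\ell(N).
\end{align}

We recall some facts from \cite{Katz} and \cite{Coleman-oc}. Let $v(z)\in[0,1]$ be the truncated valuation of $E_{\ell-1}$ at $z$. A function is \emph{overconvergent} if it is rigid analytic on $\{v<v_0\}$, cusps included, for some $v_0>0$. Division by the canonical subgroup defines a map $V$, with $(Vg)(q)=g(q^\ell)$, and $U$ is $1/\ell$ times the trace along $V$. Both commute with the $w_d$.

The operator $U$ is compact on the Banach space $\mathcal B$ of analytic functions on $\{v\le1/2\}$, and its eigenvalues are integral. So its powers are uniformly bounded, and $e=\lim U^{m!}$ is a projector of finite rank. If $g$ is overconvergent or weakly holomorphic, then $U^mg\in\mathcal B$ for large $m$. Thus $eg$ is defined, and $\CT(eg)=\CT(g)$.

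\begin{lemma}\label{lem-U}
Let $m\geq1$. If $\ell^m$ divides the conductor of $\cO$, then $v(z(\fa))\le\ell^{1-m}/(\ell+1)$ and $Vz(\fa)=z(\fa\cO')$, where $[\cO':\cO]=\ell$. Moreover,
\begin{align}\label{Tr-U}
\Tr_{m+1}(g)=\ell\,\Tr_m(Ug).
\end{align}
\end{lemma}
\begin{proof}
Let $C$ be a non-canonical subgroup of order $\ell$ of an elliptic curve $E$; if $E$ has no canonical subgroup, then $C$ is arbitrary. By the Katz--Lubin theorem \cite[Theorem 3.3]{Buzzard},
\[
v(E/C)=\frac1\ell\min\Big(v(E),\frac{\ell}{\ell+1}\Big)\qquad\text{and}\qquad V(E/C)=E.
\]
The canonical subgroup is stable under all endomorphisms, while the kernel of the $\ell$-isogeny from $z(\fa\cO')$ to $z(\fa)$ is not stable under $\cO'$. The first two assertions follow by induction on $m$. A point of $Z_m$ has exactly $\ell$ subgroups of order $\ell$ that are not stable under its endomorphisms. The quotients form its fibre under $V$, and these fibres partition $Z_{m+1}$. This proves \eqref{Tr-U}.
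\end{proof}

\subsection{The non-modular part of a generating function}
For $g\in\mathcal B$ we define
\[
S_\rho(g):=\frac1{\ell-1}\sum_{\substack{N>0\\N\equiv-\rho^2\ (4M)}}\ \sum_{z\in Z_1(N,\rho)}\frac{g(z)}{(\sqrt{-N})^\nu}\,q^N.
\]
The map $S_\rho$ is continuous for uniform convergence of the coefficients. Indeed, write $N=\ell^{2a}N_0$ with $\ell^2\nmid N_0$. By \eqref{Tr-U}, the sum of $g$ over $Z_1(N,\rho)$ is $\ell^a$ times a sum of values of $U^ag$, and the $U^a$ are uniformly bounded.

\begin{prop}\label{prop-limit}
For $f\in\mathcal M^!$, the series $h_{f,\rho}-S_\rho(ef)$ is an $\ell$-adic modular form.
\end{prop}
\begin{proof}
Let $h^{(m)}:=\ell^{-m(1-\nu)}\,U^{2m}h_{f,\ell^m\rho}$. For $N>0$ its $N$-th coefficient is $\ell^{-m}t_f(\ell^{2m}N,\ell^m\rho)/(\sqrt{-N})^\nu$. With $y=\operatorname{Im}\tau$, the non-holomorphic part belonging to $h_{f,\rho}$ is a multiple, independent of $\rho$, of
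\[
\sum_{n>0}n^{1-\nu}\phi_{M,\rho}(n)\,\Gamma\big(\nu-\tfrac12,4\pi n^2y\big)\,q^{-n^2}.
\]
If $M=1$ there is also a term in $y^{-1/2}$. Since $\phi_{M,\ell^m\rho}(\ell^mn)=\phi_{M,\rho}(n)$, all the $h^{(m)}$ have the same non-holomorphic part. Hence
\[
h_{f,\rho}-\frac{\ell h^{(m+1)}-h^{(m)}}{\ell-1}
\]
is weakly holomorphic, of a level that does not depend on $m$. For large $m$ the fraction has no terms with exponent $\le0$, and by \eqref{Tr-U} it equals $S_\rho(U^mf)$. We let $m$ run through the factorials.
\end{proof}

\begin{lemma}\label{lem-onto}
Every odd element of $e\mathcal B$ has the form $ef$ with $f\in\mathcal M^!\otimes\C_\ell$.
\end{lemma}
\begin{proof}
Let $\mathcal L\subset e\mathcal B$ be the lattice of elements with $q$-expansion in $\Z_\ell[[q]]$. By Nakayama's lemma, and by projection to the odd part, it suffices to find for each $g\in\mathcal L$ a weakly holomorphic function $f$ over $\Z_\ell$ with $ef\equiv g\pmod\ell$.

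The operator $U$ is invertible on $\mathcal L$, and it lowers every filtration larger than $\ell+1$ (see \cite{Serre}, \cite{Hida}). Therefore
\begin{align}\label{filtration}
g\equiv G\pmod\ell\quad\text{for a holomorphic form $G$ of weight $\ell-1$ on $\Gamma_0(M)$.}
\end{align}
Modulo $\ell$, the forms $E_{\ell-1}$ and $E_{\ell+1}$ have no common zero. So there are $\ell$-integral weakly holomorphic forms $a,b$ of level one and weights $1-\ell$, $-1-\ell$ with $aE_{\ell-1}+bE_{\ell+1}\equiv1$. Let $\Theta=q\frac{d}{dq}$. As $bG$ has weight $-2$, the function
\[
f:=aG+6\Theta(bG)+E_2\,bG
\]
is weakly holomorphic of weight $0$. From $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$ we get $f\equiv g+6\Theta(bG)$. Since $U\Theta\equiv0\pmod\ell$, this gives $ef\equiv g$.
\end{proof}

The next result is the heart of the paper. It is proved in Section \ref{sec-units}.

\begin{theorem}\label{thm-Phi}
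There are an odd overconvergent function $\Phi$ on $X_0(M)$ and an integer $m_0$ such that $\CT(\Phi)=\Omega_M$ and
\[
\frac1{\#\Pic(\cO)}\sum_{\fa\in\Pic(\cO)}\Phi(z(\fa))=\Reg(\kappa_{p_1},\dots,\kappa_{p_r})
\]
for every Heegner datum whose conductor is divisible by $\ell^{m_0}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
By \eqref{Zm-size} and \eqref{Tr-U}, we have $S_\rho(U^m\Phi)=\mathcal R_{M,\rho}$ for all large $m$. Hence
\begin{align}\label{S-Phi}
S_\rho(e\Phi)=\mathcal R_{M,\rho}.
\end{align}
By Lemma \ref{lem-onto}, $e\Phi=ef_0$ with $f_0\in\mathcal M^!\otimes\C_\ell$, and then $\CT(f_0)=\Omega_M$. We extend $f\mapsto h_{f,\rho}$ linearly and write
\[
\Omega_Mh_{M,\rho}-\mathcal R_{M,\rho}=h_{\Omega_Mf_1-f_0,\rho}+\big(h_{f_0,\rho}-S_\rho(ef_0)\big).
\]
Since $\Omega_Mf_1-f_0$ has constant term zero, the first term is a combination of weakly holomorphic forms by Lemma \ref{lem-lift}. The second is an $\ell$-adic modular form by Proposition \ref{prop-limit}.
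\end{proof}

\section{Modular units and the dilogarithm}\label{sec-units}

\subsection{Cochains and their means}
Given commuting operators $V_p$ ($p\in\Sigma$), an $n$-cochain is a family $c=(c_I)$, alternating in the $n$-tuple $I$ of primes. The coboundary and the cup product are
\begin{align*}
(\delta c)_{p_0,\dots,p_n}&=\sum_i(-1)^i(V_{p_i}-1)\,c_{p_0,\dots,\widehat{p_i},\dots,p_n},\\
(c\cup c')_I&=\sum_{J\sqcup J'=I}\operatorname{sgn}(J,J')\,c_J\cdot V_Jc'_{J'},
\end{align*}
where $V_J=\prod_{p\in J}V_p$. They satisfy the Leibniz rule.

\begin{lemma}\label{lem-mean}
Let the $V_p$ be commuting permutations that act transitively on a finite set. Consider cochains of functions from this set to $\Q$-vector spaces. Then coboundaries have mean zero, and every cocycle differs from its mean by a coboundary. The mean of a cup product of cocycles is the exterior product of their means.
\end{lemma}
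\begin{proof}
The first assertion is clear. After extending scalars, the complex splits according to the characters of the group generated by the $V_p$. On a nontrivial character some $V_p-1$ is invertible, so that summand is acyclic. This proves the second assertion. The third follows from the Leibniz rule.
\end{proof}

We shall use cochains in which $c_I$ is a function on $X_0(M_I)$, or on a part of it, and $V_pc(\tau)=c(p\tau)$. Such a cochain is \emph{odd} if every $c_I$ is odd. This property is preserved by $\delta$, because $w_p$ interchanges $c_I$ and $V_pc_I$ for $p\notin I$.

Given a Heegner datum, evaluation at the points $z_I(\fa)$ yields cochains of functions on $\Pic(\cO)$, where $V_p$ is translation by $\bar\fp$. It respects $\delta$ and $\cup$. We say that $c$ \emph{has mean} $\bar c$ if its mean over every orbit of these translations is $\bar c$.

Near $\infty$ our functions will be polynomials in $\log q$ whose coefficients are power series. We let $\CT$ be the coefficient of $q^0(\log q)^0$. It is multiplicative and invariant under every $V_p$, so it kills coboundaries.

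For a prime $t\notin\Sigma\cup\{\ell\}$ let $T_t$ denote the sum over the $t+1$ isogenies of degree $t$. Suppose that $c$ is a $2$-cocycle for $\Sigma\cup\{t\}$. For $p,s\in\Sigma$ we then have
\begin{align}\label{cocycle-t}
(V_t-1)c_{p,s}=(V_p-1)c_{t,s}-(V_s-1)c_{t,p}.
\end{align}
Taking the trace from level $pst$ to level $ps$, we see that $(T_t-t-1)c$ is a coboundary for $\Sigma$. It follows that
\begin{align}\label{Hecke-cob}
P(T_t)c-c\ \text{ is a coboundary, for every $P\in\Q[x]$ with $P(t+1)=1$.}
\end{align}
We now take $\Sigma=\{p_1,\dots,p_r\}$ and fix $t$. We also fix $P$ with $P(t+1)=1$ such that $P(T_t)$ annihilates the Jacobian of $X_0(M)$. This is possible because $t+1$ is not an eigenvalue of $T_t$ on cusp forms of weight $2$.

\subsection{A cocycle of dilogarithms}
For each prime $p\neq\ell$ consider the modular unit
\[
u_p:=\Big(p^6\,\frac{\Delta(p\tau)}{\Delta(\tau)}\Big)\otimes\tfrac16 .
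\]
Then $u=(u_p)$ is an odd $1$-cocycle, and the leading coefficient of $u_p$ at $\infty$ is $p$. We define a $2$-cocycle with values in the exterior square of the units by $\beta:=\frac12u\cup u$. Explicitly,
\[
\beta_{p,s}=\tfrac12\big(u_p\wedge V_pu_s-u_s\wedge V_su_p\big)=\tfrac12\,(u_p+V_pu_s)\wedge(u_s-u_p).
\]
Since $w_p$ interchanges the last two factors, $\beta$ is odd.

\begin{lemma}\label{lem-u}
For every Heegner datum, $u_p$ has mean $\kappa_p$ and $\beta_{p,s}$ has mean $\kappa_p\wedge\kappa_s$.
\end{lemma}
\begin{proof}
Let $\fp^n=\pi\cO$. Since $\Delta$ is homogeneous of degree $-12$ on lattices,
\[
\prod_{i=0}^{n-1}p^6\,\frac{\Delta(\bar\fp^{i+1}\fa)}{\Delta(\bar\fp^i\fa)}=p^{6n}\,\bar\pi^{-12}=(\pi/\bar\pi)^6.
\]
This proves the first assertion. The second follows from Lemma \ref{lem-mean}.
\end{proof}

We use the following properties of iterated $\ell$-adic integrals.
\begin{itemize}
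\item[(I1)] (\cite{Vologodsky}, \cite{Besser-Arakelov}) Every smooth connected curve over $\overline\Q_\ell$ carries a ring of locally analytic functions containing the regular functions. These rings are stable under pullback. Every $1$-form with coefficients in the ring has a primitive in it, unique up to a constant. The functions $\log$ and $D$ are of this kind.
\item[(I2)] (\cite{CdS}) On $Y_0(L)$ with $\ell\nmid L$ these functions are Coleman functions. They are analytic on each residue disc that contains no cusp. Coleman functions on the wide open sets $\{v<v_0\}$, with the cusps removed, are stable under $V$, and such a function is constant if its differential vanishes.
\end{itemize}

Put $\omega(a\wedge b):=\frac12(\log a\;d\log b-\log b\;d\log a)$. Let $F_{p,s}$ be the unique primitive of $\omega(\beta_{p,s})$ on $Y_0(ps)$ that changes sign under $w_p$. The constant $F_{p,s}+F_{p,s}\circ w_s$ changes sign under $w_p$, so it is zero. Thus $F$ is odd. Likewise $\delta F$ is constant and odd, hence zero. So $F$ is an odd $2$-cocycle, for every finite set of primes different from $\ell$.

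\begin{prop}\label{prop-F}
Let $p,s\in\Sigma$. Then $\CT(F_{p,s})=\langle p\wedge s\rangle$. For all but finitely many Heegner data, $F_{p,s}$ has mean $\langle\kappa_p\wedge\kappa_s\rangle$.
\end{prop}
\begin{proof}
Let $X=X_0(ps)$, as a curve over $\Q$. We first express $P(T_t)F_{p,s}$ by dilogarithms.

The unit $C=(V_p-1)u_s$ is odd, and at $\infty$ it has nonzero order and leading coefficient $1$. So there is $\gamma\in\Q^\times\otimes\Q$ such that $\beta':=\beta_{p,s}-C\wedge\gamma$ has trivial tame symbol at $\infty$. The $w_d$ permute the cusps transitively, so all tame symbols of $\beta'$ are trivial. Hence the class of $\beta'$ in $K_2(\Q(X))\otimes\Q$ comes from the motivic cohomology group $H^2_{\mathcal M}(X,\Q(2))$. A primitive of $\omega(\beta')$ is
\[
F':=F_{p,s}+\tfrac12\log\gamma\,\log C.
\]

Since $P(T_t)$ kills the Jacobian, this correspondence is rationally equivalent to a $\Q$-linear combination of horizontal and vertical fibres in $X\times X$. These act on $H^2_{\mathcal M}(X,\Q(2))$ through $K_2\otimes\Q$ of number fields, and so they act by zero. Therefore $P(T_t)$ kills the class of $\beta'$. Choose a Galois covering $X'\to X$ of curves over $\Q$ on which all the Hecke translates occurring in $P(T_t)\beta'$ are defined. By Matsumoto's theorem,
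\begin{align}\label{xi}
P(T_t)\beta'=\sum_in_i\;x_i\wedge(1-x_i)
\end{align}
with $n_i\in\Q$ and rational functions $x_i$ on $X'$. By averaging we may assume that $\xi=\sum n_i[x_i]$ is invariant under the covering group. Now \eqref{dD} and (I1) give
\begin{align}\label{D-F}
\sum_in_iD(x_i)=P(T_t)F'+c_0
\end{align}
outside a finite set. The constant $c_0$ is the same on all geometric components of $X'$, since the covering group permutes them transitively.

Next we sum over Heegner points. Take a datum for which the points of $X'$ above it and above its conjugate avoid the finite set. Let $\bar\xi$ be the mean of $\xi(y)$ over these points $y$, counted with multiplicity. It is Galois invariant. By \eqref{xi}, \eqref{Hecke-cob} and Lemma \ref{lem-u}, and because $P(T_t)C$ has mean zero, we have $\partial\bar\xi=\kappa_p\wedge\kappa_s$. Let $\bar F$ be the mean of $F_{p,s}$ over all of $\Pic(\cO)$; the conjugate datum gives the same value. From \eqref{D-F}, \eqref{Hecke-cob} and Lemma \ref{lem-pairing} we obtain
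\[
\langle\kappa_p\wedge\kappa_s\rangle=D(\bar\xi)=\bar F+c_0.
\]
Replacing $\fp$ by $\bar\fp$ changes the signs of $\kappa_p$ and $\bar F$. Hence $c_0=0$.

To pass from $\Pic(\cO)$ to single orbits, enlarge $\Sigma$ by split primes whose prime factors generate $\Pic(\cO)$. As $F$ is a cocycle for the larger set, Lemma \ref{lem-mean} shows that it differs from its mean over $\Pic(\cO)$ by a coboundary. The $(p,s)$-component of a coboundary has mean zero on each of the original orbits. This proves the second assertion.

Finally we specialize at the points $y$ above $\infty$. There every function has an expansion in a fractional power of $q$, and its leading coefficient is well defined in $\mathbb V$. The leading coefficients of the left side of \eqref{xi} give $p\wedge s$, because $P(t+1)=1$. If $x_i(y)\in\{0,1,\infty\}$, then the leading coefficients of $x_i$ and $1-x_i$ have wedge product zero, and $D(x_i)$ has constant term zero. Dropping these terms and averaging over $y$, we obtain an invariant $\bar\xi$ with $\partial\bar\xi=p\wedge s$. Then \eqref{D-F} gives
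\[
\langle p\wedge s\rangle=D(\bar\xi)=\CT(P(T_t)F')=\CT(F_{p,s}).\qedhere
\]
\end{proof}

\subsection{Overconvergent cocycles}
Below, statements about means refer to Heegner data whose conductor is divisible by a sufficiently large power of $\ell$, depending only on $M$ and $\ell$. By Lemma \ref{lem-U}, the points of such data lie in any prescribed set $\{v<v_0\}$. Also $V$ maps each orbit onto an orbit of a datum with the same $\kappa_p$, with fibres of equal size.

For a unit $a$ in the span of the $u_p$ and their translates, we write
\[
\log a=g_a+\mu_a,\qquad\mu_a:=\tfrac1\ell V\log a,\qquad g_a:=\tfrac1\ell\log\frac{a^\ell}{Va}.
\]
If $a$ is one of the functions $p^6\Delta(p\tau)/\Delta(\tau)$, then $a^\ell/Va$ is congruent to $1$ on the ordinary locus, cusps included. So every $g_a$ is overconvergent. Hence
\begin{align}\label{psi-defn}
\psi_p:=(1-\ell^{-1})^{-1}g_{u_p}
\end{align}
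is an odd overconvergent $1$-cocycle with $\CT(\psi_p)=\log p$ and with mean $\log\kappa_p$. We need the analogue in degree two.

\begin{prop}\label{prop-phi}
There is an odd $2$-cocycle $\varphi$ for $\Sigma$, consisting of overconvergent functions, such that $\varphi_{p,s}$ has constant term $\langle p\wedge s\rangle$ and mean $\langle\kappa_p\wedge\kappa_s\rangle$.
\end{prop}
\begin{proof}
Let $B(a\wedge b):=\frac12(\mu_a\log b-\mu_b\log a)=\frac12(\mu_ag_b-\mu_bg_a)$, and consider
\[
\varphi^0:=F-\ell^{-2}\,VF-B(\beta).
\]
This is an odd cocycle of Coleman functions for $\Sigma\cup\{t\}$. With $\lambda=\log u$ we have
\[
B(\beta)=\frac1{4\ell}\,(V\lambda\cup\lambda-\lambda\cup V\lambda).
\]
The cocycles $\lambda$ and $V\lambda$ have the same constant terms and the same means. So $B(\beta)$ has constant term zero and mean zero. By Proposition \ref{prop-F}, $(1-\ell^{-2})^{-1}\varphi^0$ has the required constant terms and means. It remains to make it overconvergent by adding a coboundary.

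We substitute $\log a=g_a+\mu_a$ and $\log b=g_b+\mu_b$, and find
\begin{align*}
&\omega(a\wedge b)-\ell^{-2}\,V\omega(a\wedge b)-dB(a\wedge b)\\
&\qquad=\tfrac12(g_a\,dg_b-g_b\,dg_a)+g_a\,d\mu_b-g_b\,d\mu_a.
\end{align*}
Thus $d\varphi^0_{p,s}$ is a rigid analytic form on a set $W=\{v<v_0\}$, except for simple poles at the cusps. Its residues on the supersingular annuli vanish, because $\varphi^0_{p,s}$ is analytic there by (I2).

Let $b_{p,s}$ be its residue at $\infty$. The operator $V_p$ multiplies residues at $\infty$ by $p$, so \eqref{cocycle-t} gives
\[
(t-1)\,b_{p,s}=(p-1)\,b_{t,s}-(s-1)\,b_{t,p}.
\]
For $p\in\Sigma$ let $c_p$ be the multiple of $\lambda_p$ whose differential has residue $b_{t,p}/(t-1)$ at $\infty$, and let $c_t=0$. Then $\varphi^1:=\varphi^0-\delta c$ is an odd cocycle whose differentials have no residue at $\infty$. By oddness they have no residue at any cusp.

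The classes in $H^1_{\mathrm{dR}}(W)$ with vanishing residues form the subspace $H^1_{\mathrm{dR}}(X_0(ps))$; see \cite{Coleman-rec}. This subspace is killed by $P(T_t)$. Hence $P(T_t)\,d\varphi^1_{p,s}$ is the differential of an overconvergent function. Coleman integration of analytic $1$-forms commutes with $T_t$, so $P(T_t)\varphi^1_{p,s}$ differs from that function by a constant. By \eqref{Hecke-cob}, the cocycle $\varphi:=(1-\ell^{-2})^{-1}P(T_t)\varphi^1$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Phi}]
Recall that $r=2j+\nu$. Let $\Phi^0$ be the component with index $(p_1,\dots,p_r)$ of
\[
\frac1{j!}\;\psi^{\cup\nu}\cup\varphi^{\cup j}.
\]
It is an overconvergent function on $X_0(M)$. By Lemma \ref{lem-mean}, \eqref{psi-defn}, Proposition \ref{prop-phi} and Definition \ref{defn-reg}, its mean is $\Reg(\kappa_{p_1},\dots,\kappa_{p_r})$ and its constant term is $\Omega_M$.

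Let $d\mid M$. The involution $w_d$ changes the signs of the $\kappa_p$ with $p\mid d$, so the mean of $\Phi^0\circ w_d$ is $\mu(d)$ times that of $\Phi^0$. Each term of $\Phi^0$ is a product of functions $V_Jc_I$, where the $c_I$ are odd and the sets $I$ partition $\Sigma$. Under $w_d$ such a factor becomes $\mu(\gcd(d,M_I))\,V_{J'}c_I$ for some $J'$. Hence $\CT(\Phi^0\circ w_d)=\mu(d)\Omega_M$. Therefore
\[
\Phi:=2^{-r}\sum_{d\mid M}\mu(d)\,\Phi^0\circ w_d
\]
is odd and has the required constant term and means.
\end{proof}

\section{Moments of ranks and the smallest parts function}\label{sec-moments}
In this section $M=6$, $\rho=1$ and $N=24n-1$. We put
\[
\mathbf a(N):=12\spt(n)+Np(n).
\]
Ahlgren and Andersen \cite{AA} showed that $\sum_{n\geq0}\mathbf a(N)q^N=h_{f,1}$ for the odd function
\[
f=\frac{E_4(\tau)-4E_4(2\tau)-9E_4(3\tau)+36E_4(6\tau)}{24\,\big(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\big)^2}=q^{-1}+12+O(q).
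\]
In particular $t_f(\ell^{2m}N,\ell^m)=\chi(\ell)^m\,\mathbf a(\ell^{2m}N)$.

\subsection{All moments and all primes}
By \cite{AG} (see also \cite[Section 8]{WY}), there is a polynomial $\alpha_k$ with rational coefficients such that
\[
\prod_{n\geq1}(1-q^n)\cdot\sum_{n\geq1}\big(N_{2k}(n)-\alpha_k(n)N_2(n)\big)q^n
\]
is a polynomial in $E_2$, $E_4$ and $E_6$.

\begin{theorem}\label{thm-moments}
For every prime $\ell\ge5$, the series \eqref{spt-completion-intro} is an $\ell$-adic modular form of weight $3/2$. For every $k\ge1$, the series
\[
\sum_{n=1}^\infty\Big(\langle2\wedge3\rangle\,N_{2k}(n)+2\alpha_k(n)\,H_\ell(N)\,\langle\kappa_2\wedge\kappa_3\rangle\Big)q^N
\]
is a finite sum of $\ell$-adic modular forms of half-integral weights.
\end{theorem}
\begin{proof}
The series $E_2$ is the limit of the modular forms $E_2(\tau)-\ell^iE_2(\ell^i\tau)$. Hence multiplication by $E_2$ and the derivation $\Theta$ preserve $\ell$-adic modular forms and raise the weight by $2$. In particular, $\sum Np(n)q^N=\Theta(1/\eta(24\tau))$ is an $\ell$-adic modular form of weight $3/2$. The first assertion is now Theorem \ref{thm-main}(1) with $f_1=f/12$. The second follows from the first and \eqref{spt-N2} by applying a polynomial in $\Theta$.
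\end{proof}

\subsection{Explicit formulas for $\ell\in\{5,7,13\}$}
We first compute the period. Let $\mathrm{li}_k(x)=\sum_{i=1}^{\ell-1}x^i/i^k$. For a unit $x\not\equiv1$ one has
\[
\Li_k(x)-\ell^{-k}\Li_k(x^\ell)\equiv\frac{\mathrm{li}_k(x)}{1-x^\ell}\pmod\ell;
\]
see \cite{Coleman-dilog}, \cite{Besser-finite}. If $\zeta$ is the Teichm\"uller representative of $x\in\Z_\ell$ and $x\not\equiv0,1$, then \eqref{dD} gives $D(x)\equiv\Li_2(\zeta)+\frac12\Li_1(\zeta)\log x\pmod{\ell^3}$. Hence
\begin{align}\label{D-mod}
\frac{D(x)}{\ell^2}\equiv\frac{1}{x-1}\Big(\mathrm{li}_2(x)+\frac{\log x}{2\ell}\,\mathrm{li}_1(x)\Big)\pmod\ell.
\end{align}
For $x=-2$ the residues modulo $\ell$ are as follows.
\begin{center}
\begin{tabular}{c|cccc}
$\ell$&$\mathrm{li}_1(-2)$&$\mathrm{li}_2(-2)$&$\ell^{-1}\log2$&$\ell^{-2}\langle2\wedge3\rangle$\\\hline
5&3&3&2&3\\
7&0&3&5&6\\
13&8&10&10&5
\end{tabular}
\end{center}
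So for these primes we may define
\[
\Lambda(N):=H_\ell(N)\,\frac{\langle\kappa_2\wedge\kappa_3\rangle}{\langle2\wedge3\rangle}.
\]

\begin{rem}
Other periods can be tested in the same way. For $\ell=7$, the values of \eqref{D-mod} at $x=-2,-4,-5$ give $\Omega_{30}\equiv5\cdot7^3\pmod{7^4}$. This is the period belonging to Dyson's rank modulo $5$.
\end{rem}

\begin{theorem}\label{thm-spt}
Let $\ell\in\{5,7,13\}$ and $n\ge1$. For every $m\ge1$ we have
\begin{align}\label{spt-cong}
\spt\left(\frac{\ell^{2m}N+1}{24}\right)\equiv(\chi(\ell)\ell)^m\,\Lambda(N)\pmod{\ell^{2m}}.
\end{align}
In particular \eqref{limit-intro} holds. Moreover $\spt(n)\equiv\Lambda(N)\pmod\ell$.
\end{theorem}

The special feature of these three primes is the following.

\begin{lemma}\label{lem-small}
Let $\ell\in\{5,7,13\}$. If $g\in e\mathcal B$ is odd and $\CT(g)=0$, then $S_1(g)=0$.
\end{lemma}
\begin{proof}
By \eqref{filtration}, the dimension of the odd part of $e\mathcal B$ is at most that of the space of odd functions on $X_0(6)$ in characteristic $\ell$ with at most simple poles at the $\ell-1$ supersingular points and no other poles. Such a function is determined by its polar parts. Each Atkin--Lehner orbit of supersingular points contributes at most one dimension. An orbit fixed by $w_6$ contributes nothing, since our functions are invariant under $w_6$.

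The curve has genus zero. So the orbits have four points, except for the three pairs of fixed points of $w_2$, $w_3$ and $w_6$. The fixed points of $w_3$ have complex multiplication by $\Q(\sqrt{-3})$, and they are ordinary for $\ell=7,13$. The dimension is therefore at most $2,2,3$ for $\ell=5,7,13$. Since $\CT(ef)=12$, the subspace with constant term zero has dimension at most $1,1,2$.

This subspace contains
\[
(V_2-1)\,g_{u_3}=-4\,(V_2-1)(V_3-1)\sum_{n\geq1}\Big(\sum_{d\mid n,\ \ell\nmid d}\frac1d\Big)q^n=-4\big(q+\tfrac12q^2+\cdots\big),
\]
which is fixed by $U$. For $\ell=13$ it also contains $(V_2-1)(V_3-1)\,e(\Delta/E_{12})$. As $U\Delta\equiv8\Delta\pmod{13}$, this function is congruent to $q+q^2+\cdots$, and it is independent of the first. So these functions span the subspace. Each is of the form $(V_2-1)g'$ with $g'$ of level $3$, and hence has sum zero over every $\Pic(\cO)$.
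\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spt}]
We apply Lemma \ref{lem-small} to $12\,e\Phi-\langle2\wedge3\rangle\,ef$. By \eqref{S-Phi}, the $N$-th coefficient of $S_1(ef)$ is $12\Lambda(N)$.

Let $b_m=\mathbf a(\ell^{2m}N)/(\chi(\ell)\ell)^m$. Garvan \cite{Garvan} proved \eqref{Garvan-intro} also with $\mathbf a$ in place of $\spt$. Thus $b_{m+1}\equiv b_m\pmod{\ell^m}$ for $m\ge1$. Hence $b_m$ tends to a limit $b$, and $b\equiv b_m\pmod{\ell^m}$. By \eqref{Tr-U}, the $N$-th coefficient of $S_1(U^mf)$ is $(\ell b_{m+1}-b_m)/(\ell-1)$. So $b=12\Lambda(N)$. Since $\mathbf a(\ell^{2m}N)$ is congruent modulo $\ell^{2m}$ to $12$ times the left side of \eqref{spt-cong}, this proves \eqref{spt-cong}.

For the last assertion let $\mathcal E=(\ell E_2(\ell\tau)-E_2(\tau))/(\ell-1)$. The explicit identities in \cite[Section 3]{Garvan} express
\[
\eta(\ell\tau)\sum_{i}\big(\mathbf a(\ell i)-\chi(\ell)\ell\,\mathbf a(i/\ell)\big)q^{i/24}
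\]
as $\mathcal E$ times a polynomial in $(\eta(\ell\tau)/\eta(\tau))^{24/(\ell-1)}$. Here $\mathbf a$ is zero outside the integers $24n-1$ with $n\geq0$. The polynomial has constant term $\chi(\ell)\ell$, and its other coefficients are divisible by $\ell^2$. We apply $U$ and use $U\mathcal E=\mathcal E\equiv E_2\pmod\ell$ together with $E_2/\eta=-\sum Np(n)q^{N/24}$. This gives
\[
b_1\equiv\mathbf a(N)-Np(n)=12\spt(n)\pmod\ell .
\]
As $b\equiv b_1\pmod\ell$, the proof is complete.
\end{proof}

We illustrate the theorem with $n=1$. Let $x=(-1+\sqrt{-23})/2$ and $y=1-x$. Then $(x)=\fp_2\fp_3$ and $(y)=\bar\fp_2^{\,3}$, so that
\[
3\,\kappa_2\wedge\kappa_3=(x/\bar x)\wedge(y/\bar y)=2\,x\wedge y+2\,\bar x\wedge\bar y-6\wedge8.
\]
Since $H(23)=3$, we obtain
\[
\Lambda(23)=\frac{\ell-\left(\frac{-23}{\ell}\right)}{\ell-1}\left(3+2\,\frac{D(x)+D(\bar x)}{D(-2)}\right).
\]
The quotient of dilogarithms is congruent to $-2,-2,-1$ modulo $5,7,13$ respectively. In each case $\Lambda(23)\equiv1=\spt(1)$.

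Finally we return to the congruences \eqref{WY-intro}.

\begin{corollary}\label{cor-5}
Let $\ell=5$ and $n_m=(5^{2m}N+1)/24$. Then in $\Q_5$,
\[
\lim_{m\to\infty}\frac{N_4(n_m)}{(-5)^m}=-\Lambda(N),\qquad\lim_{m\to\infty}\frac{N_6(n_m)}{(-5)^m}=-\frac38\,\Lambda(N).
\]
For all large $m$, neither congruence in \eqref{WY-intro} holds modulo $5^{m+1}$ for every $N$.
\end{corollary}
\begin{proof}
By \cite[Section 8]{WY}, we have $\alpha_2(n)=1-12n$ and $\alpha_3(n)=1-24n+108n^2$. For $k=2,3$, the difference $N_{2k}(n)-\alpha_k(n)N_2(n)$ is written there as a combination, with polynomial coefficients, of $p(n)$ and the coefficients of $E_4/\eta$ and $E_6/\eta$. At $n=n_m$ these three numbers are divisible by $5^{2m}$, by Ramanujan's congruence and \cite[Section 4]{WY}. By \eqref{spt-N2} and Theorem \ref{thm-spt}, $N_2(n_m)/(-5)^m$ tends to $-2\Lambda(N)$. Also $n_m\to1/24$, and $\alpha_2(1/24)=1/2$, $\alpha_3(1/24)=3/16$. This gives the limits. The last assertion holds because $\Lambda(23)$ is a unit.
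\end{proof}

\end{document}
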